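\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\ct}{\mathcal{T}_{\sigma}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\te}{\theta}
\newcommand{\vp}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Well-posedness of controlled viscosity solutions]
{A short proof of well-posedness\\ for controlled viscosity solutions of rough PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gubinelli, Tindel and Torrecilla proved existence and uniqueness of controlled viscosity solutions for first order equations with transport noise, and for those with semilinear noise. We obtain both theorems from one short argument, which allows the two noises to act together and the initial condition to be any continuous function. The rough chain rule is replaced by the group property of the flow and a pointwise Taylor expansion. Comparison is proved directly, on the whole time interval. The only result quoted from rough path theory is the flow theorem for rough ordinary differential equations, and none is quoted from viscosity theory.
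\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the first order rough equation
\begin{equation}\label{eq:main}
\begin{cases}
du=F(t,\te,Du)\,dt+\sum_{l=1}^d\big(H_l(u)-A_l(\te)\cdot Du\big)\,dx^l_t,
&(t,\te)\in[0,T]\times\R^n,\\
u_0(\te)=\al(\te),&\te\in\R^n,
\end{cases}
\end{equation}
where $x$ is a geometric rough path of H\"older exponent greater than $1/3$, the coefficients $A_l,H_l$ are smooth and bounded, and $F$ is bounded and Lipschitz.

\smallskip

Gubinelli, Tindel and Torrecilla \cite{GTT} defined viscosity solutions of such equations by means of test functions controlled by $x$. They proved that there is exactly one solution in two cases:
\begin{itemize}
\item The transport case $H=0$; see \cite[Theorem 4.7]{GTT}.
\item The semilinear case $A=0$ and $F=F(p)$, when $\al$ is bounded and uniformly continuous and $p\cdot DF-F$ is bounded on one side; see \cite[Theorem 5.5]{GTT}.
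\end{itemize}
Their proof has three stages.

\smallskip\noindent
\textit{(i)} A chain rule is established for the composition of two function-valued strongly controlled processes, and the inverse of a rough flow is identified as the solution of a rough transport equation.

\smallskip\noindent
\textit{(ii)} For each type of noise, this calculus is used to match rough test functions with ordinary ones. The result is an equation without rough term.

\smallskip\noindent
\textit{(iii)} The well-posedness of that equation is taken from Caruana, Friz and Oberhauser \cite{CFO} in the first case, and from results sketched by Lions and Souganidis \cite{LS} in the second.

\smallskip

Later treatments of controlled test functions also rest on a calculus of controlled processes; see \cite{BKMZ,CHT}, and \cite{DFJS} for a recent account of the rough It\^o--Wentzell formula. Stage (iii) is delicate for semilinear noise, because the transformed Hamiltonian is not Lipschitz in the unknown uniformly in the gradient. In \cite{BKMZ,DF}, which deal with second order equations, comparison is first proved on short time intervals and then propagated by a priori bounds. The approach of \cite{LS} is presented in \cite[Section 4]{So}.

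\smallskip

We shall prove a single statement, Theorem \ref{thm:main}, which contains both theorems of \cite{GTT} and needs none of this machinery. Three observations take its place.
\begin{itemize}
\item Let $S_{st}$ be the operator that moves the graph of a function along the flow of the noise. The expansion which defines a test function $\psi$ is the Taylor expansion of $S_{st}\psi_s$, plus a drift. If $\psi_t=S_{0t}\vp_t$, the group property gives
\[
\psi_t-S_{st}\psi_s=S_{0t}\vp_t-S_{0t}\vp_s .
\]
The rough path is frozen on the right-hand side, which is therefore an ordinary time increment. This identity yields both directions of stage (ii), for both noises. We use no rough integral, no rough chain rule and no equation for the inverse flow.
\item Expansions need only be computed pointwise. Their $C^2$-valued versions follow by interpolation.
\item The one-sided bound on $p\cdot DF-F$ says that $\rho F(p/\rho)$ is one-sided Lipschitz in $\rho$. After an explicit exponential change of unknown, the Hamiltonian depends on the gradient through this expression, with $\rho$ monotone in the unknown at all times. One doubling of variables then gives comparison on $[0,T]$, without a priori bounds.
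\end{itemize}

Several ingredients are borrowed. The removal of the noise by a flow is the method of \cite{CFO,GTT,LS}. The one-sided condition and the idea of a second change of unknown come from \cite{LS}, and exponential changes of unknown are classical for Hamilton--Jacobi equations. The description of rough equations by local expansions is due to Davie \cite{Da}. The closest precedent for our first observation is \cite{BDFT}, where such an expansion shows that regular solutions of the linear transport equation are constant along the flow. Doubling of variables and localization by cones are those of Crandall and Lions \cite{CL}, and we use Perron's method in Ishii's form \cite{Is}. These last arguments are written out in full. Like the theorems of \cite{GTT}, our result concerns first order equations only.

\smallskip

Section \ref{sec:flows} recalls the flow theorem and expands $S_{st}$. Section \ref{sec:visc} defines solutions and removes the noise. Section \ref{sec:wp} proves comparison and the main theorem.

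\smallskip\noindent
\textbf{Notations:} Repeated indices are summed. We set $Q=[0,T]\times\R^n$ and $\delta f_{st}=f_t-f_s$, and vector fields act on functions by $A_lg=A_l\cdot Dg$. The space $C_b^m$ consists of the $C^m$ functions whose derivatives of order $0,\dots,m$ are bounded, and \emph{smooth and bounded} means $C_b^\infty$. We say that $\vp$ \emph{touches $v$ from above} at a point of $Q$ if $\vp=v$ at that point and $\vp\ge v$ in a neighborhood of it in $Q$. Touching from below is defined symmetrically.

\section{Rough paths and flows}\label{sec:flows}

\subsection{The flow theorem}
The following assumption is in force throughout.

\begin{hyp}\label{hyp:x}
There is $\ga\in(1/3,1/2]$ such that $x:[0,T]\to\R^d$ and its second level $\X:[0,T]^2\to\R^{d\times d}$ satisfy $|\delta x_{st}|\le C|t-s|^\ga$, $|\X_{st}|\le C|t-s|^{2\ga}$ and
\[
\X^{kl}_{st}-\X^{kl}_{sr}-\X^{kl}_{rt}=\delta x^k_{sr}\,\delta x^l_{rt},
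\qquad
\X^{kl}_{st}+\X^{lk}_{st}=\delta x^k_{st}\,\delta x^l_{st}
\]
for all $s,r,t\in[0,T]$. The coefficients $A_l:\R^n\to\R^n$ and $H_l:\R\to\R$ are smooth and bounded, $F:Q\times\R^n\to\R$ is bounded and Lipschitz, and $\al$ is continuous.
\end{hyp}

The bound $\ga\le1/2$ is no restriction, since a H\"older exponent can be lowered. The two algebraic relations imply $\X^{kl}_{ts}=\X^{lk}_{st}$.

We quote the following textbook result; see \cite[Chapters 10 and 11]{FV}. For $t<s$, the equation is driven by the time-reversed rough path.

\begin{prop}\label{prop:flow}
Let $V_1,\dots,V_d$ be smooth and bounded vector fields on $\R^m$. The solution maps $\Phi_{st}$, $s,t\in[0,T]$, of $dz=V_l(z)\,dx^l$ are smooth diffeomorphisms, with $\Phi_{ss}=\mathrm{id}$ and $\Phi_{rt}\circ\Phi_{sr}=\Phi_{st}$. Each of their derivatives of order at least one is bounded uniformly in $s,t$. Moreover, uniformly in $z$,
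\begin{equation}\label{eq:euler}
\Phi_{st}(z)=z+V_l(z)\,\delta x^l_{st}+(DV_l\,V_k)(z)\,\X^{kl}_{st}+O(|t-s|^{3\ga}).
\end{equation}
\end{prop}

Let $\phi_{st}$ be the flow of $A$ on $\R^n$ and $h_{st}$ the flow of $H$ on $\R$, and write $\phi_t=\phi_{0t}$, $h_t=h_{0t}$. The diffeomorphism $h_t$ stays at bounded distance from the identity, so it is increasing. The bounds on the inverse maps $\phi_{t0}$ and $h_{t0}$ show that $(D\phi_t)^{-1}$ and $1/h_t'$ are uniformly bounded.

\subsection{Interpolation}\label{sec:interp}
We say that a family of functions $(R_{st})$ has \emph{order $\beta$} if it is bounded in every $C_b^m$ and $\|R_{st}\|_\infty=O(|t-s|^{\beta'})$ for every $\beta'<\beta$. Taking $m$ large in the Landau--Kolmogorov inequality
\[
\|D^jf\|_\infty\le C_{j,m}\,\|f\|_\infty^{1-j/m}\,\|D^mf\|_\infty^{j/m},\qquad 0<j<m,
\]
we see that \emph{all derivatives of a family of order $\beta$ have order $\beta$}.

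For instance, $\phi_t-\phi_s=(\phi_{st}-\mathrm{id})\circ\phi_s$ and $\phi_{t0}-\phi_{s0}=\phi_{s0}\circ\phi_{ts}-\phi_{s0}$ have order $\ga$, and likewise for $h$. In particular $\phi_t$, $h_t$, their inverses and all their derivatives are $\frac13$-H\"older in time, uniformly in space.

\subsection{Action of the flow on functions}
For $g:\R^n\to\R$ we set
\[
S_{st}\,g=h_{st}\circ g\circ\phi_{ts},\qquad\text{so that}\qquad S_{rt}S_{sr}=S_{st}.
\]
For $g$ of class $C^2$, and with $H_l,H_l'$ evaluated at $g$, we also set
\begin{equation}\label{eq:sigma}
\begin{aligned}
\si^l[g]&=H_l-A_lg,\\
\si^{lk}[g]&=H_l'\,\si^k[g]-A_l\,\si^k[g]
=H_l'H_k-H_l'\,A_kg-H_k'\,A_lg+A_lA_kg .
\end{aligned}
\end{equation}

\begin{lem}\label{lem:taylor}
Suppose that $g$ and $\si^1[g],\dots,\si^d[g]$ belong to $C_b^2$. Then
\[
S_{st}\,g=g+\si^l[g]\,\delta x^l_{st}+\si^{lk}[g]\,\X^{kl}_{st}+O(|t-s|^{3\ga}).
\]
At a point $\te$, the implied constant depends on $g$ only through bounds on the $C^2$ norms of these $d+1$ functions on a ball of fixed radius around $\te$.
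\end{lem}

\begin{proof}
Write $\ep=|t-s|^\ga$, $X=\delta x_{st}$ and $\X=\X_{st}$. By \eqref{eq:euler},
\[
\Delta:=\phi_{ts}(\te)-\te=-A_l\,X^l+(DA_k\,A_l)\,\X^{kl}+O(\ep^3).
\]
Since $A_lg=H_l(g)-\si^l[g]$ lies in $C^2_b$, the field $(D^2g)A_l=D(A_lg)-(DA_l)^{\top}Dg$ is Lipschitz. As $A_l$ is Lipschitz too, $\big(D^2g(\te+r\Delta)-D^2g(\te)\big)A_l(\te)=O(\ep)$ for $r\in[0,1]$. Hence
\[
\big(D^2g(\te+r\Delta)-D^2g(\te)\big)\Delta=O(\ep^2),
\]
and the second order Taylor formula for $g(\te+\Delta)$ has remainder $O(\ep^3)$. The Hessian is symmetric and $X^kX^l=\X^{kl}+\X^{lk}$, so that
\begin{align*}
a:=g(\te+\Delta)&=g+Dg\cdot\Delta+D^2g(A_k,A_l)\,\X^{kl}+O(\ep^3)\\
&=g-A_lg\,X^l+A_lA_kg\,\X^{kl}+O(\ep^3).
\end{align*}
Next apply \eqref{eq:euler} to $h$, and expand its coefficients around $g(\te)$:
\[
h_{st}(a)=a+\big(H_l-H_l'\,A_kg\,X^k\big)X^l+H_l'H_k\,\X^{kl}+O(\ep^3).
\]
Inserting the value of $a$ and $X^kX^l=\X^{kl}+\X^{lk}$, we find the coefficients \eqref{eq:sigma}.
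\end{proof}

\section{Controlled viscosity solutions}\label{sec:visc}

\subsection{Test functions and solutions}
For equation \eqref{eq:main}, Definitions 3.4 and 3.6 of \cite{GTT} read as follows, once the notion of strongly controlled process is spelled out.

\begin{defn}\label{def:test}
An element of $\ct$ is a path $\psi:[0,T]\to C_b^2(\R^n)$, together with a continuous path $\dot\psi:[0,T]\to C_b^2(\R^n)$ called its drift, such that the following holds for some $\ka\in(1/3,\ga]$. The paths $\psi$, $\si^l[\psi]$ and $\si^{lk}[\psi]$ are $\ka$-H\"older with values in $C_b^2$, and the remainders
\begin{align*}
\psi^\flat_{st}&=\delta\psi_{st}-\si^l[\psi_s]\,\delta x^l_{st}-\si^{lk}[\psi_s]\,\X^{kl}_{st}-\int_s^t\dot\psi_r\,dr,\\
\psi^{\sharp;l}_{st}&=\si^l[\psi_t]-\si^l[\psi_s]-\si^{lk}[\psi_s]\,\delta x^k_{st}
\end{align*}
are respectively $O(|t-s|^{3\ka})$ and $O(|t-s|^{2\ka})$ in $C_b^2$.
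\end{defn}

\begin{defn}\label{def:sol}
A function $u\in C(Q)$ is a viscosity subsolution of \eqref{eq:main} if $u_0\le\al$ and
\begin{equation}\label{eq:visc}
\dot\psi_t(\te)\le F(t,\te,D\psi_t(\te))
\end{equation}
whenever $\psi\in\ct$ touches $u$ from above at a point $(t,\te)\in(0,T]\times\R^n$. For a supersolution, both inequalities are reversed and $\psi$ touches from below. A solution is a function with both properties.
\end{defn}

As usual, no test is made at $t=0$; see Remark \ref{rem:conv}. The next proposition is the only place where the controlled structure is used.

\begin{prop}\label{prop:test}
Let $\psi,\vp$ be functions on $Q$ related by $\psi_t=S_{0t}\vp_t$, that is, $\psi_t\circ\phi_t=h_t(\vp_t)$.

\smallskip\noindent
\emph{(i)} If $\psi\in\ct$, then $\vp\in C^1(Q)$ and
\begin{equation}\label{eq:chain}
\dot\psi_t\circ\phi_t=h_t'(\vp_t)\,\partial_t\vp_t,
\qquad
(D\psi_t)\circ\phi_t=h_t'(\vp_t)\,B_t\,D\vp_t,
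\end{equation}
where $B_t$ is the inverse of the transpose of $D\phi_t$.

\smallskip\noindent
\emph{(ii)} If $\vp\in C_b^\infty(Q)$, then $\psi\in\ct$, with the drift given by \eqref{eq:chain}.
\end{prop}

\begin{proof}
Since $S_{st}\psi_s=S_{0t}\vp_s$, we have
\begin{equation}\label{eq:key}
(\psi_t-S_{st}\psi_s)\circ\phi_t=h_t(\vp_t)-h_t(\vp_s).
\end{equation}

(i) By Definition \ref{def:test} and Lemma \ref{lem:taylor},
\[
\psi_t-S_{st}\psi_s=\int_s^t\dot\psi_r\,dr+O(|t-s|^{3\ka})=(t-s)\,\dot\psi_t+o(|t-s|).
\]
Fix $t$ and $y$. By \eqref{eq:key}, the function $s\mapsto h_t(\vp_s(y))$ has derivative $\dot\psi_t(\phi_t(y))$ at $s=t$. Since $h_t$ is a diffeomorphism, $\partial_t\vp$ exists and satisfies the first formula in \eqref{eq:chain}. The second formula is the ordinary chain rule in space. Finally $\vp_t=h_{t0}\circ\psi_t\circ\phi_t$ is jointly continuous, and by \eqref{eq:chain} so are $\partial_t\vp$ and $D\vp$.

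\smallskip

(ii) Define $\dot\psi$ by \eqref{eq:chain}. The functions $\psi_t$ and $\dot\psi_t$ are bounded in every $C_b^m$ uniformly in $t$, hence so are all the increments and remainders in Definition \ref{def:test}. Their orders, in the sense of Section \ref{sec:interp}, can thus be read from pointwise bounds. By the same section, $\delta\psi$ and $\delta\dot\psi$ have order $\ga$, and then by \eqref{eq:sigma} so do the increments of $\si^l[\psi]$ and $\si^{lk}[\psi]$.

Identity \eqref{eq:key} gives $\psi_t-S_{st}\psi_s=(t-s)\dot\psi_t+O(|t-s|^2)$. Together with Lemma \ref{lem:taylor}, this yields
\[
\psi^\flat_{st}=\int_s^t(\dot\psi_t-\dot\psi_r)\,dr+O(|t-s|^{3\ga}).
\]
Since $1\ge2\ga$, it follows that $\psi^\flat$ has order $3\ga$, and that $R_{st}=\delta\psi_{st}-\si^k[\psi_s]\,\delta x^k_{st}$ has order $2\ga$. By \eqref{eq:sigma} and Taylor's formula for $H_l$,
\[
\psi^{\sharp;l}_{st}=H_l'(\psi_s)R_{st}-A_lR_{st}+O(|\delta\psi_{st}|^2),
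\]
so $\psi^{\sharp;l}$ has order $2\ga$. Differentiation preserves orders, so Definition \ref{def:test} holds with any $\ka\in(1/3,\ga)$.
\end{proof}

\subsection{Removal of the noise}
Formulas \eqref{eq:chain} lead to the equation
\begin{equation}\label{eq:det}
\partial_tv=G(t,y,v,Dv),\quad v_0=\al,
\qquad\text{where}\quad
G(t,y,a,p)=\frac{F\big(t,\phi_t(y),h_t'(a)B_t(y)p\big)}{h_t'(a)} .
\end{equation}
The function $G$ is continuous and bounded. A \emph{subsolution} of \eqref{eq:det} is a locally bounded, upper semicontinuous function $v$ on $Q$ such that $v_0\le\al$ and
\begin{equation}\label{eq:visc-det}
\partial_t\vp\le G(t,y,\vp,D\vp)\quad\text{at }(t,y)
\end{equation}
whenever $t\in(0,T]$ and a function $\vp$, of class $C^1$ near $(t,y)$, touches $v$ from above at $(t,y)$. \emph{Supersolutions} are lower semicontinuous and are defined symmetrically.

\begin{prop}\label{prop:equiv}
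Let $u,v\in C(Q)$ be related by $u_t=S_{0t}v_t$. Then $u$ is a viscosity subsolution (resp.\ supersolution) of \eqref{eq:main} if and only if $v$ is a subsolution (resp.\ supersolution) of \eqref{eq:det}.
\end{prop}

\begin{proof}
We treat subsolutions, the other case being symmetric. Note that $u_0=v_0$, and let $\psi_t=S_{0t}\vp_t$. The map $(t,y)\mapsto(t,\phi_t(y))$ is a homeomorphism of $Q$ and $h_t$ is increasing. Hence $\vp$ touches $v$ from above at $(t,y)$ if and only if $\psi$ touches $u$ from above at $(t,\phi_t(y))$. Under \eqref{eq:chain}, the inequalities \eqref{eq:visc} and \eqref{eq:visc-det} at these points are equivalent.

If $v$ is a subsolution, Proposition \ref{prop:test}(i) therefore shows that $u$ is one. If $u$ is a subsolution, Proposition \ref{prop:test}(ii) gives \eqref{eq:visc-det} for $\vp\in C_b^\infty(Q)$. Suppose now that a $C^1$ function $\vp$ touches $v$ from above at $\xi_0=(t_0,y_0)$, with $t_0>0$. Add $|\xi-\xi_0|^2$ to make the contact strict, and approximate the result in $C^1$ near $\xi_0$ by functions $\vp_j\in C_b^\infty(Q)$. Up to additive constants tending to $0$, the $\vp_j$ touch $v$ from above at points tending to $\xi_0$. Then \eqref{eq:visc-det} passes to the limit.
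\end{proof}

\section{Equation with transport and semilinear noise}\label{sec:wp}

We now add the structural assumption of \cite{GTT,LS}.

\begin{hyp}\label{hyp:M}
Either $H=0$, or there is $C>0$ such that one of the following holds:
\begin{itemize}
\item[(a)] $p\cdot D_pF-F\le C$ for all $(t,\te)$ and almost every $p$;
\item[(b)] $p\cdot D_pF-F\ge-C$ for all $(t,\te)$ and almost every $p$.
\end{itemize}
\end{hyp}

\subsection{An exponential change of unknown}
Given real constants $\la$ and $\mu$, set
\begin{gather*}
E_t(a)=e^{-\mu t}\int_0^ae^{\la r}\,dr,
\qquad
\rho_t(a)=\frac{E_t'(a)}{h_t'(a)}>0,\\
\Gamma(t,y,a,p)=\rho_t(a)\,F\Big(t,\phi_t(y),\frac{B_t(y)p}{\rho_t(a)}\Big)-\mu E_t(a).
\end{gather*}
Let $v$ be a subsolution of \eqref{eq:det}, and let a $C^1$ function $\vp$ touch $E_t(v)$ from above at $(t,y)$, with $t>0$. Then $E_t^{-1}(\vp)$ is defined and $C^1$ near that point, where it touches $v$ from above. Multiplying the resulting inequality \eqref{eq:visc-det} by $E_t'(v)$, we get
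\begin{equation}\label{eq:visc-exp}
\partial_t\vp\le\Gamma(t,y,v,D\vp)\quad\text{at }(t,y).
\end{equation}
The symmetric statement holds for supersolutions.

The bounds of Section \ref{sec:flows} show that $\Gamma$ is Lipschitz in $p$, with a constant $L$ independent of the other variables. For $b$ in a bounded set, $\rho_t(b)$ is bounded above and away from zero, and is $\frac13$-H\"older in $t$. The same bounds then give, for such $b$,
\begin{equation}\label{eq:modulus}
|\Gamma(t,y,b,p)-\Gamma(s,z,b,p)|\le N\big(|t-s|^{1/3}+|y-z|\big)(1+|p|),
\end{equation}
where $N$ depends on the bounded set. Hypothesis \ref{hyp:M} enters only through the next lemma.

\begin{lem}\label{lem:monotone}
Under Hypothesis \ref{hyp:M}, one can choose $\la$ and $\mu$ so that, for all $t,y,p$ and all $a\ge b$,
\begin{equation}\label{eq:monotone}
\Gamma(t,y,a,p)-\Gamma(t,y,b,p)\le-\big(E_t(a)-E_t(b)\big).
\end{equation}
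\end{lem}

\begin{proof}
If $H=0$, take $\la=0$ and $\mu=1$. Then $\rho_t$ is constant and \eqref{eq:monotone} is an equality.

Otherwise, fix $(t,\te)$ and consider $f(\rho)=\rho F(t,\te,q/\rho)$ for $\rho>0$. By Fubini's theorem, for almost every $q$ we have $f'(\rho)=(F-p\cdot D_pF)|_{p=q/\rho}$ for almost every $\rho$, and this quantity obeys the bound of Hypothesis \ref{hyp:M}. So $f(\rho)+C\rho$ is nondecreasing in case (a), and $f(\rho)-C\rho$ is nonincreasing in case (b). By continuity this is true for every $q$.

Let $\Lambda=\sup|h_t''/h_t'|$ and $c=\sup1/h_t'$, the suprema being taken over $[0,T]\times\R$. Choose $\la=-\Lambda$ in case (a) and $\la=\Lambda$ in case (b). Since
\[
\rho_t'=\Big(\la-\frac{h_t''}{h_t'}\Big)\frac{E_t'}{h_t'},
\]
the function $\rho_t$ is nonincreasing in case (a) and nondecreasing in case (b), and $|\rho_t'|\le2\Lambda c\,E_t'$. In both cases, for $a\ge b$,
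\[
f(\rho_t(a))-f(\rho_t(b))\le C\,|\rho_t(a)-\rho_t(b)|\le2\Lambda cC\,\big(E_t(a)-E_t(b)\big).
\]
It remains to take $\te=\phi_t(y)$, $q=B_t(y)p$ and $\mu=1+2\Lambda cC$.
\end{proof}

\subsection{Comparison}
No growth condition is imposed in the following statement.

\begin{prop}\label{prop:comparison}
Assume Hypothesis \ref{hyp:M}. If $v$ is a subsolution and $w$ a supersolution of \eqref{eq:det}, then $v\le w$ on $Q$.
\end{prop}

\begin{proof}
Take $\la,\mu$ from Lemma \ref{lem:monotone}, and set $\tilde v=E_t(v)$ and $\tilde w=E_t(w)$. Suppose that $\tilde v>\tilde w$ at some point $(t_0,y_0)$. With $\langle y\rangle=(1+|y|^2)^{1/2}$ and $r=\langle y_0\rangle+LT$, define
\[
\Omega=[0,T]\times\{|y|\le r+1\},
\qquad
\chi(t,y)=\big(\langle y\rangle+Lt-r\big)_+^2\,\max_\Omega(\tilde v-\tilde w).
\]
The function $\chi$ is $C^1$ and nonnegative, vanishes at $(t_0,y_0)$, and satisfies $\partial_t\chi\ge L|D\chi|$. The function $\tilde v-\tilde w-\chi$ has a maximum $m>0$ on $\Omega$, and it is nonpositive where $t=0$ or $|y|=r+1$.

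For $j\ge1$, let $(t,y,s,z)$, depending on $j$, be a maximum point over $\Omega\times\Omega$ of
\[
\tilde v(t,y)-\tilde w(s,z)-\chi(t,y)-P_j,
\qquad P_j=j\,|y-z|^2+j^3|t-s|^2 .
\]
The maximum is at least $m$, so the values of $P_j$ at these points are bounded. Along a subsequence, $(t,y)$ and $(s,z)$ thus converge to the same point $\bar\xi\in\Omega$. By semicontinuity,
\[
m+\limsup_jP_j\le(\tilde v-\tilde w-\chi)(\bar\xi)\le m .
\]
Hence $P_j\to0$, and for large $j$ we have $t,s>0$ and $|y|,|z|<r+1$.

Put $a=v(t,y)$, $b=w(s,z)$, $p=2j(y-z)$ and $\tau=2j^3(t-s)$. Up to additive constants, $\chi+P_j$ touches $\tilde v$ from above at $(t,y)$ and $-P_j$ touches $\tilde w$ from below at $(s,z)$. By \eqref{eq:visc-exp} and its counterpart for $w$,
\[
\tau+\partial_t\chi\le\Gamma(t,y,a,p)+L|D\chi|,
\qquad
\tau\ge\Gamma(s,z,b,p).
\]
Moreover $E_t(a)-E_s(b)\ge m$ and $b$ stays bounded. For large $j$ we thus have $E_t(a)-E_t(b)\ge m/2$, and in particular $a>b$. Now \eqref{eq:monotone} and \eqref{eq:modulus} give
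\[
0\le\Gamma(t,y,a,p)-\Gamma(s,z,b,p)\le-\frac m2+N\big(|t-s|^{1/3}+|y-z|\big)(1+|p|).
\]
Since $P_j\to0$, both $|t-s|^{1/3}$ and $|y-z|$ are $o(j^{-1/2})$, while $|p|=o(j^{1/2})$. The right-hand side tends to $-m/2$, which is a contradiction.
\end{proof}

\subsection{Existence and uniqueness}
The cases $H=0$ and $A=0$ of our main result contain Theorems 4.7 and 5.5 of \cite{GTT} respectively.

\begin{thm}\label{thm:main}
Under Hypotheses \ref{hyp:x} and \ref{hyp:M}, equation \eqref{eq:main} has exactly one viscosity solution $u\in C([0,T]\times\R^n)$ in the sense of Definition \ref{def:sol}.
\end{thm}

\begin{proof}
The relation $u_t=S_{0t}v_t$ is a bijection of $C(Q)$, so by Proposition \ref{prop:equiv} it is enough to consider \eqref{eq:det}. Uniqueness follows from Proposition \ref{prop:comparison}. For existence we follow Perron's method.

Let $K=\sup|G|$. A $C^1$ function touching $\al-Kt$ from above at a positive time has time derivative at most $-K$ there. So $\al-Kt$ is a subsolution, and likewise $\al+Kt$ is a supersolution. Let $v$ be the upper semicontinuous envelope of the supremum of all subsolutions, and let $w$ be the lower semicontinuous envelope of $v$. By comparison and the continuity of $\al$,
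\begin{equation}\label{eq:barrier}
\al-Kt\le w\le v\le\al+Kt .
\end{equation}
In particular $v$ and $w$ are locally bounded and equal to $\al$ at time $0$. Below, $\xi_0$ denotes a point of $(0,T]\times\R^n$.

\smallskip

\emph{The function $v$ is a subsolution.} Let $\vp$ touch $v$ from above at $\xi_0$. We may assume the contact to be strict on a compact neighborhood $U$ of $\xi_0$ in $Q$. Choose subsolutions $v^j$ and points $\xi_j\to\xi_0$ such that $v^j(\xi_j)\to v(\xi_0)$, and let $\xi_j'$ maximize $v^j-\vp$ on $U$. For large $j$,
\[
(v^j-\vp)(\xi_j)\le(v^j-\vp)(\xi_j')\le(v-\vp)(\xi_j')\le0,
\]
and the first term tends to $0$. Hence $\xi_j'\to\xi_0$ and $v^j(\xi_j')\to v(\xi_0)$. The inequality \eqref{eq:visc-det} for $v^j$ at $\xi_j'$ passes to the limit. Thus $v$ is the largest subsolution.

\smallskip

\emph{The function $w$ is a supersolution.} Otherwise some $\vp$ touches $w$ from below at a point $\xi_0$ where $\partial_t\vp<G(t,y,\vp,D\vp)$. Set
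\[
\hat\vp(\xi)=\vp(\xi)+r^2-|\xi-\xi_0|^2,\qquad U=\{\xi\in Q:\ |\xi-\xi_0|<2r\}.
\]
For small $r>0$, the set $U$ does not meet $\{t=0\}$, and on $U$ we have $\vp\le v$ and $\partial_t\hat\vp<G(t,y,\hat\vp,D\hat\vp)$. Let $\hat v$ equal $\max(v,\hat\vp)$ on $U$ and $v$ elsewhere. It agrees with $v$ where $|\xi-\xi_0|\ge r$, so it is upper semicontinuous. A function touching $\hat v$ from above touches either $v$ or $\hat\vp$ from above at the same point. In the second case it has the same space gradient as $\hat\vp$ and no larger time derivative. Therefore $\hat v$ is a subsolution, and maximality gives $\hat\vp\le v$ on $U$. As $\hat\vp$ is continuous, $\hat\vp\le w$ on $U$. This contradicts $\hat\vp(\xi_0)=w(\xi_0)+r^2$.

\smallskip

Proposition \ref{prop:comparison} now gives $v\le w$. So $v=w$ is continuous and solves \eqref{eq:det}.
\end{proof}

\begin{rem}\label{rem:conv}
Two conventions deserve a comment. First, \cite{GTT} does not specify the norm on $C^2(\R^n)$. If the bounds in Definition \ref{def:test} are only required locally in space, the theorem and the solution are unchanged, because the proof of Proposition \ref{prop:test}(i) is local.

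Second, the definition printed in \cite{GTT} lets the contact time range over $[0,T]$. Time $0$ has to be excluded for a solution to exist. Indeed, some $g\in C_b^\infty$ touches the continuous function $\al$ from above at some point. By \eqref{eq:barrier}, the function $\vp=g+(K+1)t$ then touches $v$ from above at time $0$, and the test function $S_{0t}\vp_t$ violates \eqref{eq:visc} there.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BDFT}
Bellingeri, C., Djurdjevac, A., Friz, P., Tapia, N.:
\emph{Transport and continuity equations with (very) rough noise.}
arXiv:2002.10432.

\bibitem{BKMZ}
Buckdahn, R., Keller, C., Ma, J., Zhang, J.:
\emph{Fully nonlinear stochastic and rough PDEs: classical and viscosity solutions.}
arXiv:1501.06978.

\bibitem{CFO}
Caruana, M., Friz, P., Oberhauser, H.:
\emph{A (rough) pathwise approach to a class of non-linear stochastic partial differential equations.}
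Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{28} (2011), 27--46.

\bibitem{CHT}
Chakraborty, P., Honnappa, H., Tindel, S.:
\emph{Pathwise relaxed optimal control of rough differential equations.}
arXiv:2402.17900.

\bibitem{CL}
Crandall, M. G., Lions, P.-L.:
\emph{Viscosity solutions of Hamilton--Jacobi equations.}
Trans. Amer. Math. Soc. \textbf{277} (1983), 1--42.

\bibitem{DFJS}
Dause, J. R., Friz, P., Jentzen, A., Song, J.:
\emph{Controlled fields, rough stochastic calculus, and It\^o--Wentzell--Alekseev--Gr\"obner identities.}
arXiv:2603.05388.

\bibitem{Da}
Davie, A. M.:
\emph{Differential equations driven by rough paths: an approach via discrete approximation.}
Appl. Math. Res. Express (2007), Art. ID abm009.

\bibitem{DF}
Diehl, J., Friz, P.:
\emph{Backward stochastic differential equations with rough drivers.}
Ann. Probab. \textbf{40} (2012), 1715--1758.

\bibitem{FV}
Friz, P., Victoir, N.:
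\emph{Multidimensional stochastic processes as rough paths: theory and applications.}
Cambridge University Press (2010).

\bibitem{GTT}
Gubinelli, M., Tindel, S., Torrecilla, I.:
\emph{Controlled viscosity solutions of fully nonlinear rough PDEs.}
arXiv:1403.2832.

\bibitem{Is}
Ishii, H.:
\emph{Perron's method for Hamilton--Jacobi equations.}
Duke Math. J. \textbf{55} (1987), 369--384.

\bibitem{LS}
Lions, P.-L., Souganidis, P. E.:
\emph{Fully nonlinear stochastic pde with semilinear stochastic dependence.}
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{331} (2000), 617--624.

\bibitem{So}
Souganidis, P. E.:
\emph{Pathwise solutions for fully nonlinear first- and second-order partial differential equations with multiplicative rough time dependence.}
arXiv:1809.01748.

\end{thebibliography}

\end{document}
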